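\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\ep{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\ul{\mathrm{ul}}
\def\bmo{\mathrm{bmo}}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint rigidity for Couette]{Endpoint rigidity and sharp flexibility for the Couette flow in the infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

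\begin{abstract}
We determine all Sobolev spaces in which localized traveling waves of the 2D Euler equations accumulate at the Couette flow in $\R\times(-1,1)$. With the vorticity measured in $W^{s,p}$, Guo, Luo and Qin showed that they do for $s<1+\frac1p$, and that they do not for $s>1+\frac1p$, $p>1$. We prove rigidity at the critical index $s=1+\frac1p$ for every $1\le p\le\infty$. This covers $H^{3/2}$, the Lipschitz class and $W^{2,1}$, and extends to $B^{1+1/p}_{p,\infty}$. It follows from a Harnack inequality for the vorticity that needs neither decay nor horizontal regularity. A family of compactly supported Gevrey waves, bounded in all the critical spaces, shows that the modulus of smoothness is optimal. We also find the threshold for each wave speed $c$. It is $1+\frac1p$, $\frac2p$ or $\frac2p-1$ according as $|c|<1$, $|c|=1$ or $|c|>1$, and the endpoint is always rigid.
\end{abstract}

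\maketitle

\section{Introduction}

Let $\Om=\R\times(-1,1)$. Under the 2D Euler equations, a perturbation of the Couette flow $(y,0)$ with vorticity $\om$ and velocity $u=(u^x,u^y)$ evolves by
\[
\p_t\om+y\p_x\om+u\cdot\nabla\om=0,\qquad u=(\p_y\psi,-\p_x\psi),
\]
where $\psi$ is the bounded solution of $-\Delta\psi=\om$ that vanishes on $y=\pm1$. We study solutions of the form $\om(x-ct,y)$.

For an interval $J\subset\R$ put $\Om_J=J\times(-1,1)$, and let $\|g\|_{L^p_\ul}=\sup_{|J|=1}\|g\|_{L^p(\Om_J)}$. A \emph{traveling wave with speed $c$} is a function $\om\in L^2_\ul$ that satisfies
\begin{equation}\label{eq:wave}
\dv(\om U)=0\quad\text{in }\mathcal D'(\Om),\qquad U=(y-c+u^x,\,u^y).
\end{equation}
It is \emph{localized} if $\inf_{|J|=1}\|\om\|_{L^1(\Om_J)}=0$. This holds if $\om\in L^p(\Om)$ for some $p<\infty$, or if $\om$ tends to zero at one end of the channel. Some such condition is needed, because every shear profile $\om(y)$ solves \eqref{eq:wave}. We call a norm \emph{flexible} if nonzero localized waves can be arbitrarily small in it, and \emph{rigid} otherwise.

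Guo, Luo and Qin \cite{GLQ} proved that $W^{s,p}$ is flexible for $s<1+\frac1p$, with waves of any speed $c\in(-1,1)$. For waves in $L^2(\Om)$, they proved rigidity in $W^{s,p}$ for $1<p<\infty$ and $s>1+\frac1p$, and in $C^{1,\alpha}$ for $\alpha>0$. Two questions remain.

\begin{question}
Is the critical space $W^{1+1/p,p}$ rigid or flexible? Is there a threshold at all when $p=1$?
\end{question}

\begin{question}
How does the threshold depend on the speed of the wave?
\end{question}

Our main theorem answers both. Define
\[
s_*(p,c)=\begin{cases}1+\frac1p,&|c|<1,\\[2pt] \frac2p,&|c|=1,\\[2pt] \frac2p-1,&|c|>1.\end{cases}
\]

\begin{theorem}[Classification]\label{thm:main}
Let $1\le p\le\infty$, $s\ge0$ and $c\in\R$. Every neighborhood of $0$ in $W^{s,p}(\Om)$ contains a nonzero localized traveling wave with speed $c$ if and only if $s<s_*(p,c)$.
\end{theorem}

\subsection{Motivation}
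The critical spaces include two of the most natural ones for this problem. One is $C^1$, the class of classical solutions. The other is $H^{3/2}$, the index found by Lin and Zeng \cite{LZ} in the periodic channel.

The arguments of \cite{GLQ} do not reach these spaces from either side. The construction there loses a power $\ep^{-\delta}$ of the vortex thickness. The rigidity proof, following \cite{LZ}, integrates $|\p_y\om|/|y-c+u^x|$ across the critical layer, and a critical norm does not control this integral. The case $p=1$ has a second difficulty. The seminorm of $W^{2,1}$ is invariant under the dilations $\om(z)\mapsto\om(z/\ell)$, which preserve the Couette flow, so vortices of every length must be excluded at once.

\subsection{Existence of relative equilibria}
For each speed, a single family of waves works for all $s$ and $p$, with no loss in the exponent.

\begin{theorem}[Flexibility]\label{thm:flex}
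Let $c\in\R$. For all small $\ep>0$ there is a nonzero traveling wave $\om_\ep\in C_c^\infty(\Om)$ with speed $c$, which lies in every Gevrey class $G^\sigma$ with $\sigma>1$, such that
\begin{equation}\label{eq:rate}
\|\om_\ep\|_{W^{s,p}}\lesssim_{s,p,c}\ep^{s_*(p,c)-s}\qquad\text{for all }s\ge0,\ 1\le p\le\infty.
\end{equation}
For $s>0$ the same bound holds in $B^s_{p,q}$, $1\le q\le\infty$. If $|c|<1$, then in addition $\|\om_\ep\|_{L^1}\approx\ep^2$ and
\begin{equation}\label{eq:shape}
\supp\om_\ep\subset\{|x|\le C,\ |y-c|\le C\ep\},\qquad
|\p_x^j\p_y^l\om_\ep|\lesssim_{j,l,c}\ep^{1-l}\quad(j,l\ge0).
\end{equation}
\end{theorem}

\subsection{Triviality of relative equilibria}
Fix an integer $k\ge2$. For an interval $I\subset[-1,1]$, let $\Pi_I$ be the orthogonal projection of $L^2(I)$ onto the polynomials of degree less than $k$. We apply it in $y$ for each fixed $x$, and set
\[
[\om]_k=\sup_{|J|=1,\ I\subset[-1,1]}\ \frac1{|I|^2}\int_{J\times I}|\om-\Pi_I\om|.
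\]
This Campanato-type seminorm involves no horizontal regularity. Every critical norm $W^{1+1/p,p}$ or $B^{1+1/p}_{p,q}$ dominates $[\om]_3$, by Lemma \ref{lem:whitney} below.

\begin{theorem}[Harnack inequality]\label{thm:harnack}
For each $k\ge2$ there are $\delta_k,C_k>0$ with the following property. If $\om$ is a traveling wave of any speed and $\|\om\|_{L^1_\ul}+[\om]_k\le\delta_k$, then
\[
\|\om\|_{L^1_\ul}\le C_k\essinf_{x\in\R}\int_{-1}^1|\om(x,y)|\,dy .
\]
In particular, $\om=0$ if $\om$ is localized.
\end{theorem}

To describe how sharp this is, let $\mu:(0,1]\to(0,\infty)$ be nondecreasing, with $\mu(h)/h^k$ nonincreasing. Put
\begin{equation}\label{eq:munorm}
\|g\|_{p,\mu}=\|g\|_{L^p}+\sup_{h\in\R^2,\ 0<|h|\le1}\frac{\|\Delta_h^kg\|_{L^p}}{\mu(|h|)},
\end{equation}
where the norm of the $k$-th difference $\Delta^k_hg$ is taken over the set on which it is defined. The choice $\mu(h)=h^s$ with $0<s<k$ gives $B^s_{p,\infty}$.

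\begin{corollary}[Rigidity: the critical index]\label{cor:critical}
Let $1\le p\le\infty$.
\begin{enumerate}[{\rm(a)}]
\item For $s\ge1+\frac1p$ there is $\gamma_{s,p}>0$ such that every nonzero localized wave, of any speed, satisfies
\begin{equation}\label{eq:lower}
\|\om\|_{L^1_\ul}^{\frac12(s-1-\frac1p)}\,\|\om\|_{B^s_{p,\infty}}\ge\gamma_{s,p}.
\end{equation}
Hence $W^{1+1/p,p}$ and $B^{1+1/p}_{p,q}$, $1\le q\le\infty$, are rigid.
\item The norm $\|\cdot\|_{p,\mu}$ is rigid if and only if $\mu(h)=O(h^{1+1/p})$ as $h\to0$.
\end{enumerate}
\end{corollary}

When $|c|\ge1$ the Couette flow has no interior critical layer, and less regularity is needed.

\begin{theorem}[Rigidity: fast waves]\label{thm:fast}
There is an absolute constant $\gamma>0$ such that every nonzero localized wave with speed $c$ satisfies
\[
\|\om\|_{\bmo}\ge\gamma\quad\text{if }|c|=1,\qquad\quad
\|\om\|_{L^2_\ul}\ge\gamma(|c|-1)\quad\text{if }|c|>1.
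\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For $|c|<1$, the waves $\om_\ep$ attain \eqref{eq:lower} up to a constant, for all admissible $s$ and $p$.
\item The rigidity in Corollary \ref{cor:critical} uses only vertical differences. By \eqref{eq:shape}, smallness of any number of horizontal derivatives cannot replace them.
\item The waves of \cite{GLQ} have horizontal length $O(|\log\ep|^{-1})$, whereas those in \eqref{eq:shape} have length of order one. This is forced. By Theorem \ref{thm:harnack} and Lemma \ref{lem:whitney}, a nonzero wave supported in $\Om_J$ with $|J|\le1$ has $\|\om\|_{B^{1+1/p}_{p,\infty}}\gtrsim|J|^{1/p-1}$.
\end{itemize}
\end{remark}

\subsection{Related results}

\subsubsection*{Regularity thresholds near shear flows}
In the periodic channel, Lin and Zeng \cite{LZ} constructed non-shear steady flows near Couette in $H^s$ for $s<\frac32$, and excluded non-shear traveling waves for $s>\frac32$. Castro and Lear \cite{CL} found further traveling waves for $s<\frac32$. See \cite{CZEW,DN} for the Poiseuille and Kolmogorov flows. The closest work to ours is \cite{GLQ}. Both of its rigidity theorems are contained in Corollary \ref{cor:critical}(a).

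\subsubsection*{The infinite channel}
Hamel and Nadirashvili \cite{HN} showed that a steady flow in a strip whose speed is bounded away from zero is a shear flow. Huang, Xie and Zhang \cite{HXZ} study steady flows with a non-stagnant far field. Two dynamical results of Guo and Luo also exclude certain waves that are small in $L^\infty$. The result of \cite{GL1} excludes compactly supported ones with $|c|\ge1$, and that of \cite{GL2} excludes nonnegative integrable ones. Theorem \ref{thm:fast} extends the first of these consequences to the critical norms. The transport of $|\om|$, justified by the theory of DiPerna and Lions \cite{DL}, is used in \cite{GL1} and is also our starting point.

\subsubsection*{Variational methods}
The constructions in \cite{BE,GLQ} maximize an energy over a class of vorticities. We instead use the stream function method of Fraenkel and Berger \cite{FB} and Norbury \cite{Nor}, which prescribes the Dirichlet integral and gains compactness by Steiner symmetrization. Proposition \ref{prop:var} is a direct adaptation of their scheme, and our contribution is the uniform estimates. The scaling in \eqref{eq:shape} is that of the formal vorticity defect approximation \cite{BCY}.

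\subsection{Main ideas of the proof}

\subsubsection*{Flexibility at fixed Dirichlet integral}
We write $\psi=-a\phi$ with $a$ small, and keep $\|\nabla\phi\|_{L^2}$ fixed. One test function bounds the Lagrange multiplier. The Green function then bounds $\phi$ uniformly, so no logarithms appear.

\subsubsection*{Rigidity via the flux of $|\om|$}
The following heuristic explains the Lipschitz case. The vorticity of a localized wave should lie on closed streamlines. If these reach a distance $w$ from the line $y=c$, then $w^2\lesssim\|\psi\|_{L^\infty}$. If also $|\p_y\om|\le L$, then $|\om|\lesssim Lw$, and so $|\psi|\lesssim Lw^2$. Hence $L\gtrsim1$.

The proof is a version of this argument at every horizontal scale. Let $Q(r)$ be the largest mass of $|\om|$ in a piece of the channel of length $r$. Suppose that $\psi$ varies by at most $w^2$ over horizontal distances $R\gg r$. Outside layers of thickness $O(w)$, the flow spreads $|\om|$ evenly over the length $R$. Vertical regularity controls the mass inside the layers. Thus
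\[
Q(r)\lesssim\frac rR\,Q(R)+[\om]_k\,w^2 .
\]
At a scale $r$ that maximizes $Q(r)/\sqrt r$, we can take $w^2\approx\sqrt{R/r}\,Q(r)$. Both terms on the right are then absorbed, as in a Morrey-space regularity argument.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects the function spaces, the kernel bounds and the flux identity.
\item Section \ref{sec:exist} derives Theorem \ref{thm:flex} for $|c|<1$ from a variational proposition, which is proved in Section \ref{sec:var}. Section \ref{sec:fast} treats $|c|\ge1$.
\item Section \ref{sec:rigid} contains the rigidity results and the proof of Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
For $z=(x,y)\in\overline\Om$ and $r>0$, let $S_r(z)=(z+(-r,r)^2)\cap\Om$. Given $\om$ and $c$, we write
\[
\rho=|\om|,\qquad m(x)=\int_{-1}^1\rho(x,y)\,dy,\qquad Q(r)=\sup_{|J|=r}\int_Jm,\qquad M=Q(1)=\|\om\|_{L^1_\ul}.
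\]
We also put $\Psi=\frac12(y-c)^2+\psi$, so that $U=(U^x,U^y)=(\p_y\Psi,-\p_x\Psi)$. The map $\om(z)\mapsto\om(-z)$ exchanges waves with speeds $c$ and $-c$. Implicit constants may depend on $k$ and on the indices of the norms. They may depend on $c$ in Sections \ref{sec:exist}--\ref{sec:fast}, but not in Section \ref{sec:rigid}.

\subsection{Function spaces}
For non-integer $s$, $W^{s,p}$ is the Sobolev--Slobodeckij space, which is the H\"older space when $p=\infty$. With $g_S$ the mean of $g$ over $S$, we set
\[
\|g\|_{\bmo}=\|g\|_{L^1_\ul}+\sup_{S=S_r(z),\ r\le1}\frac1{|S|}\int_S|g-g_S| .
\]
We use the standard embeddings
\begin{equation}\label{eq:embed}
\begin{gathered}
W^{s,p},\,B^s_{p,q}\hookrightarrow B^s_{p,\infty}\quad(s>0),\qquad W^{2/p,p}\hookrightarrow\bmo,\\
W^{s,p}\hookrightarrow L^2_\ul\quad\big(s\ge\max\{0,\tfrac2p-1\}\big),
\end{gathered}
\end{equation}
and, for integers $n>s>0$, the interpolation inequality
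\begin{equation}\label{eq:interp}
\|g\|_{W^{s,p}}+\|g\|_{B^s_{p,q}}\lesssim\|g\|_{L^p}^{1-s/n}\|g\|_{W^{n,p}}^{s/n}.
\end{equation}

A smooth function $g$ lies in $G^\sigma$ if $|\p^\alpha g|\le K^{|\alpha|+1}(|\alpha|!)^\sigma$ for some $K$ and all $\alpha$. By Friedman's theorem \cite{Fr}, if $\sigma>1$ and $g\in G^\sigma(\R)$, then every smooth solution of $-\Delta v=g(v)$ is locally in $G^\sigma$. See also \cite[Proposition 2.2]{GLQ}.

\subsection{The Green function}
We have $\psi(z)=\int_\Om G(z,z')\om(z')\,dz'$, where
\[
G(z,z')=\frac1{4\pi}\log\frac{\cosh\frac\pi2(x-x')+\cos\frac\pi2(y+y')}{\cosh\frac\pi2(x-x')-\cos\frac\pi2(y-y')}.
\]
If $\om\in L^2_\ul$, then $\psi$ is bounded in $H^2(\Om_J)$ uniformly over $|J|=1$. In particular $\psi$ is continuous on $\overline\Om$, $u\in L^4_\ul$, and $u^y$ has zero trace on the walls.

\begin{lemma}\label{lem:green}
For $z,z'\in\Om$,
\begin{align}
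|\nabla_zG|&\lesssim\frac{e^{-|x-x'|}}{|z-z'|},\label{eq:G1}\\
\Big|\p_yG+\frac{y-y'}{2\pi|z-z'|^2}\Big|&\lesssim\frac1{1-|y|}\qquad\text{if }|x-x'|\le1,\label{eq:G2}\\
|\p_yG|&\lesssim\sum_{y^\sharp\in\{y,\,2-y,\,-2-y\}}\frac{|y'-y^\sharp|}{(x-x')^2+(y'-y^\sharp)^2},\label{eq:G3}\\
0\le G&\le\Big(\frac{1+y}{|z-z'|}\Big)^{1/2}.\label{eq:G4}
\end{align}
The Fourier transform of $G$ in $x-x'$ satisfies
\begin{equation}\label{eq:G5}
0\le\widehat G(\xi,y,y')\le\frac{\tanh|\xi|}{2|\xi|},\qquad\text{and in particular}\quad\int_\R G\,dx'\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=2-|y+y'|$, so that $\tau\ge|y-y'|$ and $\tau\ge1-|y|$. The numerator in the formula for $G$ equals $\cosh\frac\pi2(x-x')-\cos\frac\pi2\tau$. Since $\cosh a-\cos b=2|\sinh\frac{a+ib}2|^2$, the quotient $(\cosh a-\cos b)/(a^2+b^2)$ is smooth and bounded below by a positive constant for $|b|\le\pi$. Differentiation now gives \eqref{eq:G2} and \eqref{eq:G3}, and also \eqref{eq:G1} for $|x-x'|\le1$. For $|x-x'|\ge1$ the formula gives $|\nabla_zG|\lesssim e^{-\pi|x-x'|/2}$.

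Comparison with the half-plane $\{y>-1\}$ gives $G\le\frac1{2\pi}\log\big(1+\frac{2(1+y)}{|z-z'|}\big)$. Since $\log(1+v)\le\sqrt v$, this proves \eqref{eq:G4}. Finally, for $y'\le y$,
\[
\widehat G=\frac{\sinh(\xi(1-y))\sinh(\xi(1+y'))}{\xi\sinh2\xi}\le\frac{\sinh^2\xi}{\xi\sinh2\xi},
\]
and \eqref{eq:G5} follows by symmetry.
\end{proof}

\subsection{Technical lemmas}
By scaling, $\Pi_I$ is bounded on $L^1(I)$ with a norm that depends only on $k$.

\begin{lemma}\label{lem:whitney}
For $1\le p\le\infty$ and bounded intervals $J\subset\R$, $I\subset[-1,1]$,
\[
\int_{J\times I}|g-\Pi_Ig|\lesssim(|J||I|)^{1-\frac1p}\sup_{0<h\le|I|/k}\|\Delta^k_{(0,h)}g\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Whitney's inequality in averaged form \cite[Ch.~6, \S\S4--5]{DeL} states that, for $v\in L^1(I)$,
\[
\inf_{\deg P<k}\|v-P\|_{L^1(I)}\lesssim\frac1{|I|}\int_0^{|I|/k}\int_{\{y:\ y,\,y+kh\in I\}}|\Delta_h^kv(y)|\,dy\,dh .
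\]
The left side controls $\|v-\Pi_Iv\|_{L^1(I)}$. Take $v=g(x,\cdot)$, integrate over $x\in J$, and apply H\"older's inequality in $(x,y)$.
\end{proof}

The rigidity proofs use equation \eqref{eq:wave} only through the next lemma.

\begin{lemma}[Flux identity]\label{lem:flux}
Let $\om$ be a traveling wave, and let $\beta\in C^1(\R)$ be bounded with bounded derivative. For open intervals $J\subset\R$ and $I\subset(-1,1)$, put
\[
\Phi(x)=\int_I\rho\,\beta(\Psi)\,U^x\,dy,\qquad x\in J.
\]
\begin{enumerate}[{\rm(a)}]
\item If $\beta(\Psi)=0$ on $J\times(I\setminus I')$ for some compact $I'\subset I$, then $\Phi$ is a.e.\ constant on $J$.
\item If $\om$ is localized, $J=\R$ and $I=(-1,1)$, then $\Phi=0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $U\in H^1_{\rm loc}$ is divergence free and $\om\in L^2_{\rm loc}$. By the commutator lemma \cite[Lemma II.1]{DL}, the mollifications $\om_n$ of $\om$ satisfy $U\cdot\nabla\om_n\to0$ in $L^1_{\rm loc}$. The same then holds for $|\om_n|$, so $\dv(\rho U)=0$.

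Since $\rho U\in L^{4/3}_{\rm loc}$ and $\Psi\in W^{1,4}_{\rm loc}$, we may test this equation with $\theta(x)\eta(y)\beta(\Psi)$, where $\theta\in C_c^\infty(J)$ and $\eta\in C^\infty_c(I)$. As $U\cdot\nabla\Psi=0$, we obtain
\begin{equation}\label{eq:test}
\int\rho\,\beta(\Psi)\big(U^x\theta'\eta+u^y\theta\eta'\big)=0 .
\end{equation}
For (a), take $\eta=1$ near $I'$.

For (b), take cutoffs $0\le\eta_n\le1$ that equal $1$ on $\{|y|\le1-\frac1n\}$ and satisfy $|\eta_n'|\lesssim(1-|y|)^{-1}$. Hardy's inequality gives $u^y/(1-|y|)\in L^2_\ul$. So we can pass to the limit in \eqref{eq:test} by dominated convergence, and $\Phi$ is constant. Averaging over a unit interval $J_1$ gives
\[
|\Phi|\le\|\beta\|_{L^\infty}\|U\|_{L^4_\ul}\|\om\|_{L^{4/3}(\Om_{J_1})}
\le\|\beta\|_{L^\infty}\|U\|_{L^4_\ul}\|\om\|_{L^2_\ul}^{1/2}\|\om\|_{L^1(\Om_{J_1})}^{1/2}.
\]
The infimum of the right side over $J_1$ is zero.
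\end{proof}

\section{Existence of traveling waves}\label{sec:exist}

Fix a nondecreasing function $f\in\bigcap_{\sigma>1}G^\sigma(\R)$ with $f=0$ on $(-\infty,0]$ and $f=1$ on $[1,\infty)$. For instance, $f'$ can be the infinite convolution of the normalized indicator functions of intervals $(0,a_n)$, $n\ge2$, where $a_n$ is proportional to $1/(n\log^2n)$ and $\sum a_n=1$; see \cite[Theorem 1.3.5]{Ho}. Let $F(v)=\int_0^vf$. For $a>0$, define
\[
V(y)=\frac{(y-c)^2-\dist(c,[-1,1])^2}{2a}\ge0,\qquad \mathcal J(\phi)=\int_\Om F(\phi-1-V).
\]
Every point of $\Om$ is within distance $1$ of a wall, so
\begin{equation}\label{eq:trace}
\sup_y\|\phi(\cdot,y)\|_{L^2(\R)}\le\|\nabla\phi\|_{L^2}\qquad\text{for }\phi\in H^1_0(\Om).
\end{equation}

\begin{proposition}\label{prop:var}
Let $\phi_0\in H^1_0(\Om)$ satisfy $\mathcal J(\phi_0)>0$, and put $E=\|\nabla\phi_0\|_{L^2}^2$. There are $0<\lambda\le E/\mathcal J(\phi_0)$ and a bounded nonnegative function $\phi\in H^1_0(\Om)\cap C^\infty(\Om)$ with the following properties.
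\begin{itemize}
\item $-\Delta\phi=\lambda f(\phi-1-V)$ and $\|\nabla\phi\|_{L^2}^2=E$.
\item The core $D=\{\phi>1+V\}$ is relatively compact in $\Om$ and lies in $\{|x|\le E\}$.
\item The function $\om=a\Delta\phi=-a\lambda f(\phi-1-V)$ is a nonzero traveling wave with speed $c$. It lies in $G^\sigma$ for all $\sigma>1$, and it vanishes outside $D$ together with all its derivatives.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:flex} for $|c|<1$, assuming Proposition \ref{prop:var}]
Take $a=\ep^2$, so that $V=(y-c)^2/(2\ep^2)$. Fix $\phi_0\in C_c^\infty(\Om)$ equal to $3$ near $(0,c)$. Then $E$ does not depend on $\ep$. Since $V\le\frac12$ for $|y-c|\le\ep$, we have $\mathcal J(\phi_0)\gtrsim\ep$. The proposition gives $\phi$ and $\om_\ep$ with
\[
\lambda\ep\lesssim1 .
\]

\noindent\textbf{Step 1. Amplitude and support.}
Let $A=\|\phi\|_{L^\infty}$. Then $D\subset\{|y-c|\le\ep\sqrt{2A}\}$. By \eqref{eq:G5} and $0\le f\le1$, we have $A\le\lambda\ep\sqrt{2A}$. Hence $A\lesssim1$, and the support bound in \eqref{eq:shape} follows. Testing the equation with $\phi$ gives $\int|\om_\ep|\phi=\ep^2E$. Since $1\le\phi\le A$ on $D$, this shows that $\|\om_\ep\|_{L^1}\approx\ep^2$.

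\medskip\noindent\textbf{Step 2. Horizontal derivatives.}
Let $N_j=\sup_y\|\phi(\cdot,y)\|_{H^j(\R)}$. By \eqref{eq:trace}, $N_0\lesssim1$. The functions $v\mapsto f(v-1-V(y'))$ vanish at $v=0$, and their derivatives are bounded uniformly in $y'$ and $\ep$. As $A\lesssim1$, Moser's composition estimate gives
\[
\|f(\phi(\cdot,y')-1-V(y'))\|_{H^j(\R)}\lesssim_jN_j .
\]
By \eqref{eq:G5}, $\widehat G\lesssim(1+|\xi|)^{-1}$. Minkowski's inequality therefore yields
\[
N_{j+1}\lesssim\lambda\int_{|y'-c|\le C\ep}\|f(\phi(\cdot,y')-1-V(y'))\|_{H^j(\R)}\,dy'\lesssim_jN_j .
\]
By induction and the Sobolev embedding on $\R$, $|\p_x^j\phi|\lesssim_j1$ on $\Om$ for every $j$.

\medskip\noindent\textbf{Step 3. Mixed derivatives.}
In the variable $Y=(y-c)/\ep$ the equation reads
\begin{equation}\label{eq:Y}
\p_Y^2\phi=-\ep^2\p_x^2\phi-\lambda\ep^2f\big(\phi-1-\tfrac12Y^2\big).
\end{equation}
We work on a fixed strip $\{|Y|\le C\}$ that contains $D$. Suppose that $\p_x^j\p_Y^l\phi$ is bounded there, uniformly in $\ep$, for all $j$ and all $l\le n$. Step 2 gives this for $n=0$. Applying $\p_x^j\p_Y^n$ to \eqref{eq:Y} bounds $\p_x^j\p_Y^{n+2}\phi$, and interpolation in $Y$ then bounds $\p_x^j\p_Y^{n+1}\phi$. So the statement holds for every $n$.

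Since $\om_\ep=-\lambda\ep^2f(\phi-1-\frac12Y^2)$ and $\lambda\ep^2\lesssim\ep$, we obtain \eqref{eq:shape}. As $|D|\lesssim\ep$, it follows that $\|\om_\ep\|_{W^{n,p}}\lesssim\ep^{1+1/p-n}$ for integers $n\ge0$. The fractional and Besov bounds follow from \eqref{eq:interp}.
\end{proof}

\section{Variational construction}\label{sec:var}

\begin{proof}[Proof of Proposition \ref{prop:var}]
We maximize $\mathcal J$ over $\{\phi\in H^1_0(\Om):\|\nabla\phi\|_{L^2}^2\le E\}$. Since $F''$ is bounded and $F$ vanishes on $(-\infty,0]$, the functional $\mathcal J$ is $C^1$ on $L^2(\Om)$ and is bounded on this set.

\medskip\noindent\textbf{Step 1. Existence of a maximizer.}
Let $(\phi_n)$ be a maximizing sequence. Replace $\phi_n$ by the Steiner symmetrization of $|\phi_n|$ in $x$. This does not increase the Dirichlet integral. It does not decrease $\mathcal J$, because $F$ is nondecreasing and $V$ depends only on $y$.

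Now $\phi_n$ is nonnegative, even in $x$ and nonincreasing in $|x|$. So \eqref{eq:trace} gives $2|x|\phi_n(x,y)^2\le E$. Thus $\phi_n\le1$ for $|x|\ge E$, and the integrand of $\mathcal J$ vanishes there. By Rellich's theorem on $\{|x|<E\}$, a weak limit $\phi$ of a subsequence is a maximizer. It satisfies $\phi\ge0$, and $\phi\le1$ for $|x|\ge E$.

\medskip\noindent\textbf{Step 2. The Euler--Lagrange equation.}
Put $v=\phi-1-V$. Since $F(v)\le vf(v)\le\phi f(v)$,
\[
\mathcal J'(\phi)\phi=\int\phi f(v)\ge\mathcal J(\phi)\ge\mathcal J(\phi_0)>0 .
\]
Hence $\|\nabla\phi\|_{L^2}^2=E$, and $-\Delta\phi=\lambda f(v)$ with $\lambda\int\phi f(v)=E$. This gives $0<\lambda\le E/\mathcal J(\phi_0)$.

\medskip\noindent\textbf{Step 3. Regularity.}
The source $\lambda f(v)$ is bounded and has bounded support. So $\phi$ is its Green potential, which is bounded, continuous on $\overline\Om$ and zero on the walls. It follows that $D$ is relatively compact in $\Om$. Elliptic regularity gives $\phi\in C^\infty(\Om)$. All derivatives of $f$ vanish on $(-\infty,0]$, so all derivatives of $\om=-a\lambda f(v)$ vanish outside $D$.

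We have $-\Delta v=\lambda f(v)+1/a$. By Friedman's theorem, $v$ is locally in $G^\sigma$ for each $\sigma>1$. Therefore the compactly supported function $\om=a\Delta v+1$ lies in $G^\sigma$.

Finally, the stream function of $\om$ is $\psi=-a\phi\ne0$, so $\Psi+av$ is constant. Thus $\om$ is a function of $\Psi$, and it solves \eqref{eq:wave}.
\end{proof}

\section{Fast waves: modification of the scaling}\label{sec:fast}

For $|c|\ge1$ the core has area $O(\ep^2)$ and lies at distance about $\ep$ from a wall.

\begin{proof}[Proof of Theorem \ref{thm:flex} for $|c|\ge1$]
By symmetry we may take $c=-1-\kappa$ with $\kappa\ge0$. Write $t=1+y$, so that $V=(\kappa t+\frac12t^2)/a$. Choose
\[
a=\ep^2\quad\text{if }\kappa=0,\qquad\quad a=\ep\quad\text{if }\kappa>0 .
\]
In both cases $1+V\gtrsim1+t/\ep$ on $\Om$, and $V\le C_0$ for $t\le3\ep$, with $C_0$ independent of $\ep$.

Fix $\chi\in C_c^\infty(\R\times(0,3))$ equal to $C_0+2$ on some disc, and let $\phi_0=\chi(x/\ep,t/\ep)$. Then $E$ does not depend on $\ep$, and $\mathcal J(\phi_0)\gtrsim\ep^2$. Proposition \ref{prop:var} gives $\phi$ and $\om_\ep$ with $\lambda\ep^2\lesssim1$.

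On $D$ we have $\phi\gtrsim t/\ep$. By Hardy's inequality,
\[
|D|\lesssim\ep^2\int_\Om\frac{\phi^2}{t^2}\le4E\ep^2 .
\]
Then \eqref{eq:G4} gives, for every $z\in\Om$,
\begin{equation}\label{eq:phiwall}
\phi(z)\le\lambda t^{1/2}\int_D\frac{dz'}{|z-z'|^{1/2}}\lesssim\lambda t^{1/2}|D|^{3/4}\lesssim(t/\ep)^{1/2}.
\end{equation}
On $D$ it follows that $1+t/\ep\lesssim(t/\ep)^{1/2}$, that is, $t\approx\ep$.

Take a point of $D$, consider the disc of radius $t/2$ around it, and rescale by $\ep$. The rescaled functions satisfy $-\Delta\tilde\phi=\lambda\ep^2f(\tilde\phi-1-\tilde V)$ on a disc of radius comparable to $1$. There $\tilde\phi$ is uniformly bounded by \eqref{eq:phiwall}, and so are $\lambda\ep^2$ and all derivatives of $\tilde V$. Interior elliptic estimates bound every derivative of $\tilde\phi$ at the center. Therefore $|\nabla^n\om_\ep|\lesssim_na\ep^{-2-n}\mathbf 1_D$, and
\[
\|\om_\ep\|_{W^{n,p}}\lesssim a\,\ep^{\frac2p-2-n}=\ep^{s_*(p,c)-n}.
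\]
We conclude by \eqref{eq:interp}.
\end{proof}

\section{Rigidity: non-existence}\label{sec:rigid}

\subsection{Transport away from the critical layer}
The first lemma bounds the mass over a short interval by the smallest vertical mass in a longer one.

\begin{lemma}\label{lem:transport}
Let $\om$ be a traveling wave. Let $J'\subset\R$ be an open interval, possibly unbounded, and let $0<w\le\frac1{80}$. Assume that
\begin{equation}\label{eq:hyp}
\begin{aligned}
|u^x|&\le w&&\text{a.e.\ on }J'\times\{1-|y|\ge w\},\\
|\psi(x,y)-\psi(x',y)|&\le w^2&&\text{for }x,x'\in J',\ |y|\le1 .
\end{aligned}
\end{equation}
Then, for every interval $J\subset J'$ with $|J|\le1$,
\[
\int_Jm\lesssim|J|\essinf_{J'}m+[\om]_k\,w^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\{y\in(-1,1):\dist(y,\{c,-1,1\})\ge20w\}$.

\medskip\noindent\textbf{Step 1. The mass at heights in $\Gamma$.}
Fix $y_0\in\Gamma$ and $x_0\in J'$. Put $b=y_0-c$, $I=(y_0-8w,y_0+8w)$ and
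\[
\Theta=\frac{\Psi-\Psi(x_0,y_0)}{bw}.
\]
Almost everywhere on $J'\times I$ we have $|U^x-b|\le9w\le|b|/2$, so
\begin{equation}\label{eq:Ux}
\frac12\le\frac{U^x}b=w\,\p_y\Theta\le\frac32 .
\end{equation}
By \eqref{eq:hyp}, $|\Theta(x,y_0)|\le w/|b|\le\frac1{20}$ for $x\in J'$. Hence, on $J'\times I$, we have $|\Theta|\le2$ where $|y-y_0|\le w$, and $|\Theta|>3$ where $|y-y_0|\ge7w$.

Take $\zeta\in C_c^\infty((-3,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]$. By Lemma \ref{lem:flux}(a), the integral $\int_I\rho\,\zeta(\Theta)\,b^{-1}U^x\,dy$ is a.e.\ constant on $J'$. Together with \eqref{eq:Ux}, this gives
\[
\int_{y_0-w}^{y_0+w}\rho(x,y)\,dy\le3\int_{y_0-8w}^{y_0+8w}\rho(x',y)\,dy\qquad\text{for a.e.\ }x,x'\in J'.
\]
Sum over $y_0$ in a maximal $w$-separated subset of $\Gamma$. The short intervals cover $\Gamma$, and each point lies in at most $17$ of the long ones. Thus
\begin{equation}\label{eq:good}
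\int_\Gamma\rho(x,y)\,dy\le51\essinf_{J'}m\qquad\text{for a.e.\ }x\in J'.
\end{equation}

\noindent\textbf{Step 2. The critical layer and the walls.}
The set $(-1,1)\setminus\Gamma$ has measure at most $80w$ and at most three components. Each component lies in an interval $I\subset[-1,1]$ of length $160w$. Since $\Gamma$ has at most two components, $I\cap\Gamma$ contains an interval $I'$ of length $40w$.

Polynomials $P$ of degree less than $k$ satisfy $\|P\|_{L^1(I)}\lesssim\|P\|_{L^1(I')}$. Applying this to $\Pi_I\om(x,\cdot)$, we get
\[
\int_{J\times I}\rho\lesssim\int_{J\times I'}\rho+\int_{J\times I}|\om-\Pi_I\om|\lesssim\int_{J\times\Gamma}\rho+[\om]_k\,w^2 .
\]
The lemma follows from this and \eqref{eq:good}.
\end{proof}

\subsection{Bounds on the induced flow}
We next obtain \eqref{eq:hyp} from bounds on $Q$. This step does not use the Euler equations.

\begin{lemma}\label{lem:velocity}
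Let $\om\in L^2_\ul$ satisfy $0<M\le\frac14$ and $[\om]_k\le1$. There is $d\in(0,\sqrt M]$ such that
\begin{equation}\label{eq:Lambda}
\Lambda:=\max_{d\le r\le1}\frac{Q(r)}{\sqrt r}=d^{3/2}.
\end{equation}
Moreover, for some $K\ge1$ that depends only on $k$,
\begin{align}
|\psi(z)-\psi(z')|&\le K\Lambda\min\{1,|z-z'|\}^{1/2}&&\text{for }z,z'\in\overline\Om,\label{eq:holder}\\
|u^x|&\le Kd&&\text{a.e.\ on }\{1-|y|\ge d\}.\label{eq:ux}
\end{align}
\end{lemma}

\begin{proof}
The function $Q$ is nondecreasing and subadditive, and $Q(r)\le\sqrt{2r}\,\|\om\|_{L^2_\ul}$ for $r\le1$. So $Q$ is continuous. The maximum in \eqref{eq:Lambda} is therefore a continuous function of $d\in(0,1]$, and it lies between $M$ and $M/\sqrt d$. The intermediate value theorem gives a solution $d$ of \eqref{eq:Lambda}. It satisfies $d^2\le M\le\Lambda$, and in particular $2d\le1$.

\medskip\noindent\textbf{Step 1. Scales below $d$.}
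Fix $z_0=(x_0,y_0)\in\overline\Om$. For $n\ge0$ put
\[
J=(x_0-d,x_0+d),\qquad h_n=2^{-n}d,\qquad I_n=[y_0-h_n,y_0+h_n]\cap[-1,1],
\]
and $P_n=\Pi_{I_n}\om$. Then $h_n\le|I_n|\le2h_n$ and $\|\om-P_n\|_{L^1(J\times I_n)}\le4h_n^2$. Also $\|\om\|_{L^1(\Om_J)}\le2Q(d)\le2d^2$. Hence
\[
\|P_0\|_{L^1(J\times I_0)}\lesssim d^2,\qquad\|P_n-P_{n-1}\|_{L^1(J\times I_n)}\lesssim h_n^2\quad(n\ge1).
\]
Polynomials of degree less than $k$ satisfy $\sup_I|P|+|I|\sup_I|P'|\lesssim|I|^{-1}\|P\|_{L^1(I)}$. Applying this to each term of the telescoping sum for $P_n$, we find
\[
\int_J\sup_{I_n}|P_n|\,dx\lesssim d,\qquad\int_J\sup_{I_n}|\p_yP_n|\,dx\lesssim n+1 .
\]
Consequently
\begin{equation}\label{eq:small}
\int_{J\times I_n}\rho\lesssim dh_n,\qquad\int_{J\times I_n}|\om(x,y)-P_n(x,y_0)|\,dx\,dy\lesssim(n+1)h_n^2 .
\end{equation}

\noindent\textbf{Step 2. The stream function.}
For all $z_0\in\overline\Om$ and $0<r\le1$,
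\begin{equation}\label{eq:morrey}
\int_{S_r(z_0)}\rho\lesssim\Lambda\sqrt r .
\end{equation}
For $r\ge d$ this follows from \eqref{eq:Lambda}. For $r\le d$ it follows from the first bound in \eqref{eq:small}, since $dr\le\Lambda\sqrt r$. Using \eqref{eq:G1}, \eqref{eq:morrey} and a dyadic decomposition, we get
\begin{equation}\label{eq:far}
\int_{\Om\setminus S_r(z)}|\nabla_zG(z,z')|\rho(z')\,dz'\lesssim\sum_{j\ge0}\frac\Lambda{\sqrt{2^jr}}+M\lesssim\frac\Lambda{\sqrt r}.
\end{equation}
For $r\le\frac12$, Fubini's theorem gives
\[
\int_{S_r(z_0)}\int_{S_r(z)}\frac{\rho(z')}{|z-z'|}\,dz'\,dz\lesssim r\int_{S_{2r}(z_0)}\rho\lesssim\Lambda r^{3/2}.
\]
Hence $\int_{S_r(z_0)}|\nabla\psi|\lesssim\Lambda r^{3/2}$ for all $z_0\in\overline\Om$ and $r\le\frac12$. By Poincar\'e's inequality, the mean oscillation of $\psi$ on $S_r(z_0)$ is $O(\Lambda\sqrt r)$. The Morrey--Campanato criterion then gives $|\psi(z)-\psi(z')|\lesssim\Lambda|z-z'|^{1/2}$ for $|z-z'|\le1$. Since $\psi$ vanishes on the walls, we also get $|\psi|\lesssim\Lambda$. This proves \eqref{eq:holder}.

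\medskip\noindent\textbf{Step 3. The horizontal velocity.}
For a.e.\ $z_0$ we have $u^x(z_0)=\int(\p_yG)(z_0,z')\om(z')\,dz'$, and the integral converges absolutely. Assume $1-|y_0|\ge d$. By \eqref{eq:far}, the complement of $S_d(z_0)$ contributes $O(\Lambda/\sqrt d)=O(d)$. On $S_d(z_0)$, the error term in \eqref{eq:G2} contributes $O(Q(d)/d)=O(d)$. It remains to bound
\[
\sum_{n\ge0}\int_{J\times(I_n\setminus I_{n+1})}\frac{y'-y_0}{|z'-z_0|^2}\,\om(z')\,dz' .
\]
The set $I_n\setminus I_{n+1}$ is symmetric about $y_0$. On it the kernel is odd in $y'-y_0$ and bounded by $2/h_n$. So we may subtract $P_n(x',y_0)$ from $\om$ in the $n$-th term. By \eqref{eq:small}, the sum is at most $C\sum_n(n+1)h_n\lesssim d$ in absolute value. This proves \eqref{eq:ux}.
\end{proof}

\subsection{Non-existence at the critical index}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $M+[\om]_k\le\delta$, where $\delta\le\frac14$ will be chosen small in terms of $k$. We may assume $M>0$. Take $d$, $\Lambda$ and $K$ from Lemma \ref{lem:velocity}, and choose $r\in[d,1]$ with $Q(r)=\Lambda\sqrt r$. Define
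\[
R=\min\{r/\delta,1\}\in[r,1],\qquad w=K\big(\Lambda\sqrt R\big)^{1/2}.
\]
Since $d\le R\le1$ and $\Lambda=d^{3/2}\le\delta^{3/4}$, we have $Kd\le w\le K\delta^{3/8}$. So $w\le\frac1{80}$ if $\delta$ is small.

By \eqref{eq:holder} and \eqref{eq:ux}, condition \eqref{eq:hyp} holds on every interval $J'$ of length $R$. If $R=1$, it holds on $J'=\R$. Moreover,
\begin{equation}\label{eq:absorb}
[\om]_k\,w^2\le\delta K^2\Lambda\sqrt{r/\delta}=K^2\sqrt\delta\,Q(r).
\end{equation}

Suppose first that $R<1$, so that $r=\delta R$. Any interval $J$ of length $r$ lies in an open interval $J'$ of length $R$, and
\[
r\essinf_{J'}m\le\frac rR\,Q(R)\le\frac{r\Lambda}{\sqrt R}=\sqrt\delta\,Q(r).
\]
Apply Lemma \ref{lem:transport} and take the supremum over $J$. With \eqref{eq:absorb}, this gives $Q(r)\lesssim\sqrt\delta\,Q(r)$. Since $Q(r)>0$, this is impossible for small $\delta$.

Hence $R=1$, and Lemma \ref{lem:transport} applies with $J'=\R$. It gives
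\[
Q(r)\lesssim r\essinf_\R m+\sqrt\delta\,Q(r).
\]
Absorbing the last term, we conclude that $M\le\Lambda=Q(r)/\sqrt r\lesssim\essinf_\R m$. For a localized wave the right side is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
(a) Fix an integer $k>s$. Put $\nu=s-1-\frac1p\ge0$ and $N=\|\om\|_{B^s_{p,\infty}}$, so that $N\gtrsim M$. If $M>\delta_k/2$, then \eqref{eq:lower} is immediate.

Otherwise Theorem \ref{thm:harnack} gives $[\om]_k>\delta_k/2$. By Lemma \ref{lem:whitney}, some rectangle $J\times I$ with $|J|=1$ then satisfies
\[
|I|^2\lesssim\int_{J\times I}|\om-\Pi_I\om|\lesssim\min\{M,\ N|I|^{2+\nu}\}.
\]
Thus $|I|\lesssim\sqrt M$ and $1\lesssim N|I|^\nu\lesssim NM^{\nu/2}$. The last assertion of (a) follows from \eqref{eq:embed}.

(b) If $\mu(h)=O(h^{1+1/p})$, then Lemma \ref{lem:whitney} gives $M+[\om]_k\lesssim_\mu\|\om\|_{p,\mu}$, and Theorem \ref{thm:harnack} applies.

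Otherwise there is a sequence $\ep\to0$ along which $\ep^{1+1/p}/\mu(\ep)\to0$. Take the waves of Theorem \ref{thm:flex} with $c=0$. By \eqref{eq:rate} with $s=0$ and $s=k$, and by the two monotonicity assumptions on $\mu$,
\[
\|\Delta_h^k\om_\ep\|_{L^p}\lesssim\ep^{1+\frac1p}\min\Big\{1,\frac{|h|}\ep\Big\}^k\le\ep^{1+\frac1p}\,\frac{\mu(|h|)}{\mu(\ep)} .
\]
So $\|\om_\ep\|_{p,\mu}\to0$ along this sequence.
\end{proof}

\subsection{Non-existence of small fast waves}

\begin{proof}[Proof of Theorem \ref{thm:fast} for $|c|>1$]
Lemma \ref{lem:flux}(b) with $\beta=1$ gives
\[
\int_{-1}^1\rho\,(c-y)\,dy=\int_{-1}^1\rho\,u^x\,dy\qquad\text{for a.e.\ }x .
\]
This is an analogue of the classical formula for the speed of a vortex pair; see \cite[Remark 3.16]{CJS}. By \eqref{eq:G1} and the Hardy--Littlewood--Sobolev inequality, $\|u\|_{L^4_\ul}\lesssim\|\om\|_{L^{4/3}_\ul}$. Therefore
\[
(|c|-1)M\le\|\om\|_{L^{4/3}_\ul}\|u\|_{L^4_\ul}\lesssim\|\om\|_{L^{4/3}_\ul}^2\le M\|\om\|_{L^2_\ul}.
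\]
Dividing by $M>0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast} for $|c|=1$]
We may take $c=-1$. Write $t=1+y$ and $N=\|\om\|_{\bmo}$, which we may assume is finite. Let $h\in(0,2]$ be the smallest number such that $\om=0$ a.e.\ on $\{t>h\}$.

\medskip\noindent\textbf{Step 1. The mass of squares.}
We claim that, for all $z\in\overline\Om$,
\begin{equation}\label{eq:bmo}
\int_{S_r(z)}\rho\lesssim\begin{cases}Nr^2\log(2h/r),&r\le h,\\ Nrh,&r\ge h.\end{cases}
\end{equation}
Consider first $r=h$. If $h\ge\frac18$, the bound follows from $M\le N$. If $h<\frac18$ and $S_h(z)$ meets $\{t\le h\}$, then $\om$ vanishes on at least half of $S_{2h}(z)$. The mean of $\rho$ over $S_{2h}(z)$ is then at most $3N$, which gives the bound. The case $r>h$ follows by covering. The case $r<h$ follows because the mean of $\om$ changes by $O(N)$ each time the side of the square is halved.

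\medskip\noindent\textbf{Step 2. The horizontal velocity.}
Fix $z$ and one of the three terms in \eqref{eq:G3}. Decompose $\Om$ into the slabs $\{r/2<|y'-y^\sharp|\le r\}$, where $r=2^nh$ and $n\in\mathbb Z$. Each slab is covered by at most two rows of squares $S_r$ centered at the abscissas $x+jr$, $j\in\mathbb Z$. On the part of the slab in the $j$-th square, the kernel is $O(r^{-1}(1+j^2)^{-1})$. So the slab contributes at most $Cr^{-1}\sup_{z'}\int_{S_r(z')}\rho$ to $|u^x(z)|$.

By \eqref{eq:bmo}, the slabs with $n\le0$ contribute $O(Nh)$ in total. At most two slabs with $n\ge1$ meet $\{t\le h\}$, and each contributes $O(Nh)$. Hence, with an absolute constant $C$,
\[
|u^x|\le b:=CNh\quad\text{a.e.},\qquad\text{and therefore}\qquad|\psi|\le bt .
\]

\noindent\textbf{Step 3. Conclusion.}
Apply Lemma \ref{lem:flux}(b) with a function $\beta\ge0$ that is positive exactly on $(2b^2,\infty)$. For $t\le b$ we have $\Psi=\frac12t^2+\psi\le\frac32b^2$, so $\beta(\Psi)=0$. For $t>b$ we have $U^x=t+u^x>0$. The flux vanishes and its integrand is nonnegative, so $\rho\,\beta(\Psi)=0$ a.e.

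For $t\ge4b$ we have $\Psi\ge4b^2$, so $\om=0$ a.e.\ there. By the choice of $h$, it follows that $h\le4b=4CNh$. Hence $N\ge1/(4C)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $s<s_*(p,c)$, the waves of Theorem \ref{thm:flex} tend to $0$ in $W^{s,p}$.

Let $s\ge s_*(p,c)$. By \eqref{eq:embed}, $W^{s,p}$ embeds in $B^{1+1/p}_{p,\infty}$ if $|c|<1$, in $\bmo$ if $|c|=1$, and in $L^2_\ul$ if $|c|>1$. Corollary \ref{cor:critical}(a) in the first case, and Theorem \ref{thm:fast} in the other two, give a positive lower bound for the $W^{s,p}$ norms of all nonzero localized waves with speed $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCY} N.~J. Balmforth, D. del-Castillo-Negrete and W.~R. Young, Dynamics of vorticity defects in shear, \emph{J. Fluid Mech.} 333 (1997), 197--230.

\bibitem{BE} G.~R. Burton and B. Emamizadeh, A constrained variational problem for steady vortices in a shear flow, \emph{Comm. Partial Differential Equations} 24 (1999), 1341--1365.

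\bibitem{CL} \'A. Castro and D. Lear, Traveling waves near Couette flow for the 2D Euler equation, \emph{Comm. Math. Phys.} 400 (2023), 2005--2079.

\bibitem{CJS} K. Choi, I.-J. Jeong and Y.-J. Sim, On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortex, arXiv:2406.11379.

\bibitem{CZEW} M. Coti Zelati, T.~M. Elgindi and K. Widmayer, Stationary structures near the Kolmogorov and Poiseuille flows in the 2d Euler equations, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No.~12.

\bibitem{DeL} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DN} T.~D. Drivas and M. Nualart, A geometric characterization of steady laminar flow, arXiv:2410.18946.

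\bibitem{FB} L.~E. Fraenkel and M.~S. Berger, A global theory of steady vortex rings in an ideal fluid, \emph{Acta Math.} 132 (1974), 13--51.

\bibitem{Fr} A. Friedman, On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations, \emph{J. Math. Mech.} 7 (1958), 43--59.

\bibitem{GL1} D. Guo and X. Luo, Asymptotic stability of shear flows for 2D Euler equations at Yudovich regularity, arXiv:2603.20065.

\bibitem{GL2} D. Guo and X. Luo, Inviscid damping without derivatives near Couette flow, arXiv:2608.24840.

\bibitem{GLQ} D. Guo, X. Luo and G. Qin, Flexibility and rigidity for the Couette flow in the infinite channel, arXiv:2605.19971.

\bibitem{HN} F. Hamel and N. Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, \emph{Comm. Pure Appl. Math.} 70 (2017), 590--608.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

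\bibitem{HXZ} Y. Huang, C. Xie and C. Zhang, Flexibility and rigidity of steady states of the two-dimensional Euler equations in an infinite channel, arXiv:2608.25859.

\bibitem{LZ} Z. Lin and C. Zeng, Inviscid dynamical structures near Couette flow, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 1075--1097.

\bibitem{Nor} J. Norbury, Steady planar vortex pairs in an ideal fluid, \emph{Comm. Pure Appl. Math.} 28 (1975), 679--700.

\end{thebibliography}

\end{document}
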